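\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\TF}{\mathcal{TF}}
\DeclareMathOperator{\colim}{colim}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{ThmLoc}{Theorem~\ref{thm:loc}}
\newtheorem*{ThmColoc}{Theorem~\ref{thm:coloc}}
\theoremstyle{definition}
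\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}

\title[Localising one-dimensional model structures]
{A direct construction of the localisations and colocalisations of
one-dimensional model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Balchin and Garner's classification of the
Bousfield localisations and colocalisations of one-dimensional
combinatorial model categories. The localised factorisation of a map is
obtained, by a single pushout, from a factorisation of its cofibrant
replacement. No transfer, mixing or recognition theorem for model
structures is used, nor any limit theorem for accessible categories.
\end{abstract}
\maketitle

\section{Introduction}

To \emph{localise} a model category $\E$ is to enlarge its class of weak
equivalences while keeping its cofibrations. The difficulty lies in
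factorising each map as a new acyclic cofibration followed by a new
fibration. When $\E$ is \emph{one-dimensional}, meaning that the fillers
in the lifting axiom are unique, Balchin and Garner showed that
localisations are classified inside the category $\E_{cf}$ of
cofibrant--fibrant objects. Their main result~\cite[Theorem~26]{BG} is
the following.

\begin{ThmLoc}
Let $\E$ be a one-dimensional model category which is combinatorial and
left proper. Sending $\E_\ell$ to $(\E_\ell)_{cf}$ is a bijection from
the combinatorial localisations of $\E$ to the full, replete, reflective,
locally presentable subcategories of $\E_{cf}$. It turns inclusions of
acyclic cofibrations into reverse inclusions of subcategories, and
conversely.
\end{ThmLoc}

It has a companion~\cite[Theorem~36]{BG} for \emph{colocalisations}, in
which the fibrations are kept instead. This is not a formal dual, since
combinatoriality is not a self-dual condition.

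\begin{ThmColoc}
Let $\E$ be a one-dimensional model category which is combinatorial and
right proper. Sending $\E_r$ to $(\E_r)_{cf}$ is a bijection from the
combinatorial colocalisations of $\E$ to the full, replete, coreflective,
locally presentable subcategories of $\E_{cf}$. It turns inclusions of
acyclic fibrations into reverse inclusions of subcategories, and
conversely.
\end{ThmColoc}

We know of two existing routes to Theorem~\ref{thm:loc}. That
of~\cite{BG}, chosen to illustrate a general method, enlarges the given
subcategory to a ``locality'', transfers the model structure to it and
back again, and mixes the result with the original in the sense
of~\cite{Cole}. It rests on the injective lifting theorem of Makkai and
Rosick\'y~\cite{MR}, and on limit theorems of Makkai and Par\'e~\cite{MP}
and of Bird~\cite{Bird}. The other route is to describe the subcategory by
a set of maps and invoke the general existence theorem for
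localisations~\cite{Barwick}. This rests on Smith's recognition
theorem~\cite{Beke}, together with the accessibility and closure
properties of local equivalences needed to apply it.

The proof given here needs none of these results. From the literature it
takes only the small object argument and basic facts about factorisation
systems and locally presentable categories, all stated in
Section~\ref{sec:background}. The idea is to work first in the category
$\E_c$ of cofibrant objects, where every map is a cofibration and the
problem has no model-categorical content. A subcategory $\A$ as in
Theorem~\ref{thm:loc} is reflective in $\E_c$, and an argument with one
countable chain shows that the maps inverted by the reflector form the
left class of a factorisation system $(\cS,\M)$ on $\E_c$. Writing $Q$ for
cofibrant replacement, the localisation is then
\[
  \W_\ell = Q^{-1}(\cS), \qquad \F_\ell = \F \cap Q^{-1}(\M).
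\]
To factorise $f \colon X \to Y$ we factorise $Qf$, push out along
$QX \to X$, and factorise what remains in the original model structure.
Left properness is used once, on this pushout.

Both steps have precedents. The case in which the weak equivalences of
$\E$ are the isomorphisms was treated, without regard to combinatoriality,
by Salch~\cite{Salch}, using the reflective factorisation systems of
Cassidy, H\'ebert and Kelly~\cite{CHK}; our proof is in effect a reduction
to that case. Pushing a factorisation out along a cofibrant replacement is
a known device. It occurs, for a different factorisation, in Stanculescu's
proof of~\cite[Theorem~1.2]{Stanculescu}, which follows work of Bousfield;
see also~\cite[Proposition~13.2.1]{Hirschhorn}, and the pullback used
in~\cite[Appendix~A]{BF}. A related pushout serves in~\cite[Lemma~24]{BG}
to check a hypothesis for transfer. The chain argument is a simple
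instance of the back-and-forth method for accessible categories, which
goes back to Ulmer (see~\cite[Proposition~3.1]{CR}
and~\cite{Positselski}), and we use it as a solution set condition is used
in Smith's theorem. Our contribution is the observation that, when fillers
are unique, these two devices suffice for the whole classification.

Section~\ref{sec:background} fixes the categorical background, and
Section~\ref{sec:onedim} proves the easy half of the classification.
Section~\ref{sec:proper} contains the pushout construction, and
Section~\ref{sec:loc} the chain argument and Theorem~\ref{thm:loc}. In
Section~\ref{sec:coloc} we prove Theorem~\ref{thm:coloc}. An example in
Section~\ref{sec:example} shows what the chain is for.

\section{Categorical background}
\label{sec:background}

All categories are locally small, all subcategories are full and replete,
and $\kappa$ and $\mu$ denote regular cardinals. We write $f \perp g$ if
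each commutative square from $f$ to $g$ has exactly one diagonal filler,
and write $\K^\perp$ and ${}^\perp\K$ for the maps right and left
orthogonal to a class $\K$. A \emph{factorisation system} is a pair
$(\cL,\R)$ with $\cL = {}^\perp\R$ and $\R = \cL^\perp$ such that each map
is an $\cL$-map followed by an $\R$-map. Such factorisations are unique up
to unique isomorphism, and so functorial.

We use the following elementary facts~\cite{FK}. A map orthogonal to
itself is invertible. A class ${}^\perp\K$ is closed under composition,
pushout, retracts and colimits in the arrow category, and it admits
\emph{cancellation}: if it contains $gf$ and $f$, then it contains $g$.
The dual statements hold for $\K^\perp$; in particular, if $\K^\perp$
contains $gf$ and $g$, then it contains $f$.

If $\A$ is reflective in $\D$, we call a map $s$ of $\D$ an
\emph{$\A$-equivalence} if it is inverted by the reflector, or
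equivalently if $\D(s,A)$ is bijective for all $A \in \A$. These maps
satisfy two-out-of-three and are closed under retracts. If $\D(-,X)$
inverts all of them, then it inverts the unit of the reflection at $X$,
and it follows that $X \in \A$.

Call a map \emph{$\kappa$-presentable} if its domain and codomain are so.
Of the next four facts, the first three are
from~\cite[Chapter~1]{AR}. The last is the small object argument in the
form of~\cite[Theorem~4.1]{Bousfield}.

\begin{enumerate}[(P1)]
\item Let $\D$ be locally presentable. Any given set of objects consists
  of $\kappa$-presentable ones for all large $\kappa$. Also for all large
  $\kappa$, the $\kappa$-presentable objects $G$ form a set up to
  isomorphism and are closed under $\kappa$-small colimits; the functors
  $\D(G,-)$ jointly reflect isomorphisms; and each object or map is a
  $\kappa$-directed colimit of $\kappa$-presentable ones. A square from a
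  $\kappa$-presentable map to a $\kappa$-directed colimit of maps factors
  through a coprojection.
\item A cocomplete category is locally presentable if, for some $\mu$, it
  has a set of $\mu$-presentable objects of which every object is a
  colimit.
\item A right adjoint between locally presentable categories preserves
  $\kappa$-directed colimits for all large $\kappa$.
\item For each set $J$ of maps in a locally presentable category,
  $({}^\perp(J^\perp), J^\perp)$ is a factorisation system.
\end{enumerate}

A factorisation system as in (P4) is called \emph{cofibrantly generated}.
This agrees with the usage for weak factorisation systems. Indeed,
$J^\perp$ consists of the maps with the right lifting property against the
members of $J$ and their codiagonals; and conversely, if $J$ generates a
factorisation system $(\cL,\R)$ in the weak sense, then $\R = J^\perp$.

The following criterion is well known; compare~\cite[Tag~06XD]{Kerodon}.

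\begin{Lemma}
\label{lem:generated}
For a factorisation system $(\cL,\R)$ on a locally presentable category,
the following are equivalent:
\begin{enumerate}[(i)]
\item it is cofibrantly generated;
\item $\R$ is closed under $\kappa$-directed colimits for all large
  $\kappa$;
\item its factorisation preserves $\kappa$-directed colimits for all large
  $\kappa$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The condition $j \perp p$ says that a square of hom-sets is a pullback. If
$j$ is $\kappa$-presentable, it is therefore stable under
$\kappa$-directed colimits in $p$. So (i) implies (ii). Since $\cL$ is
closed under all colimits, (ii) implies (iii). Given (iii), take $\kappa$
large and let $J$ consist of the $\cL$-parts of the $\kappa$-presentable
maps. Each $f \in \cL$ is a $\kappa$-directed colimit of
$\kappa$-presentable maps, and so by (iii) is the colimit of their
$\cL$-parts. Hence $J^\perp = \cL^\perp = \R$.
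\end{proof}

\section{One-dimensional model structures}
\label{sec:onedim}

Model categories are assumed complete and cocomplete. We denote the
cofibrations, weak equivalences and fibrations by $(\C,\W,\F)$, and put
$\TC = \C \cap \W$ and $\TF = \F \cap \W$.

\begin{Defn}
A model category is \emph{one-dimensional} if $(\C,\TF)$ and $(\TC,\F)$
are factorisation systems. It is \emph{combinatorial} if, in addition, it
is locally presentable and both systems are cofibrantly generated.
\end{Defn}

The definition in~\cite{BG} asks instead for enrichment over sets, with
the model structure in which the weak equivalences are the bijections and
every map is a cofibration and a fibration. This is the same condition.
For a cofibration $A \to B$ and a fibration $X \to Y$, one of them
acyclic, the enrichment axiom says exactly that
$\E(B,X) \to \E(A,X) \times_{\E(A,Y)} \E(B,Y)$ is bijective. These
structures were introduced in~\cite{PT}; for a recent study,
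see~\cite{GYZ}.

Let $\E_c$, $\E_f$ and $\E_{cf}$ be the subcategories of cofibrant,
fibrant and cofibrant--fibrant objects. Factorising $0 \to X$ and
$X \to 1$ gives an acyclic fibration $\varepsilon_X \colon QX \to X$ and
an acyclic cofibration $\eta_X \colon X \to RX$. We take $\varepsilon_X$
to be an identity when $X$ is cofibrant, and dually for $\eta_X$. The next
two propositions are essentially in~\cite[Section~3]{BG}; we prove them
for completeness.

\begin{Prop}
\label{prop:basic}
Let $\E$ be a one-dimensional model category.
\begin{enumerate}[(i)]
\item All maps of $\E_c$ are cofibrations, and all maps of $\E_f$ are
  fibrations.
\item $Q$ inverts acyclic fibrations, and coreflects $\E$ onto $\E_c$ and
  $\E_f$ onto $\E_{cf}$. Dually, $R$ reflects $\E$ onto $\E_f$ and $\E_c$
  onto $\E_{cf}$.
\item A map $f$ is a weak equivalence just when $Qf$ is an
  $\E_{cf}$-equivalence.
\end{enumerate}
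\end{Prop}

\begin{proof}
Part (i) holds by cancellation. For (ii), if $C$ is cofibrant then
$\E(C,-)$ inverts acyclic fibrations, and in particular each
$\varepsilon_X$; moreover, $QX$ is fibrant whenever $X$ is. For (iii), $f$
is a weak equivalence just when $RQf$ is one. By (i), $RQf$ is both a
cofibration and a fibration, so this happens just when it is invertible.
\end{proof}

The adjunction in (ii) shows that, for $s$ in $\E_c$ and $p$ in $\E$,
\begin{equation}
\label{eq:adj}
  s \perp p \quad\Longleftrightarrow\quad s \perp Qp .
\end{equation}

\begin{Prop}
\label{prop:presentable}
If $\E$ is one-dimensional and combinatorial, then $\E_c$, $\E_f$ and
$\E_{cf}$ are locally presentable.
\end{Prop}

\begin{proof}
Let $\D$ be one of these categories; it is cocomplete by
Proposition~\ref{prop:basic}(ii). Let $H \colon \E \to \E$ be $Q$, $R$ or
$RQ$ accordingly. Then $H$ lands in $\D$, is the identity on $\D$, and by
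Lemma~\ref{lem:generated} preserves $\kappa$-directed colimits for some
large $\kappa$. So $\D$ is closed under these colimits, and each $X = HX$
in $\D$ is a colimit of objects $HG$ with $G$ $\kappa$-presentable in
$\E$. The $HG$ form a set up to isomorphism. They are therefore
$\mu$-presentable in $\E$, and hence in $\D$, for some
$\mu \geqslant \kappa$. Now apply (P2).
\end{proof}

\begin{Defn}
A \emph{localisation} of a one-dimensional model category $\E$ is a
one-dimensional model structure $\E_\ell$ on the same category with
$\C_\ell = \C$ and $\TC_\ell \supseteq \TC$. A \emph{colocalisation}
$\E_r$ is one with $\F_r = \F$ and $\TF_r \supseteq \TF$.
\end{Defn}

\begin{Prop}
\label{prop:easy}
If $\E_\ell$ is a localisation of $\E$, then $(\E_\ell)_{cf}$ is a
reflective subcategory of $\E_{cf}$. If $\E_{\ell'}$ is another, then
$\TC_\ell \subseteq \TC_{\ell'}$ if and only if
$(\E_{\ell'})_{cf} \subseteq (\E_\ell)_{cf}$. In particular, $\E_\ell$ is
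determined by $(\E_\ell)_{cf}$.
\end{Prop}

\begin{proof}
The three model structures share $(\C,\TF)$, and so share $\E_c$ and $Q$.
Enlarging the class of acyclic cofibrations shrinks that of fibrant
objects. This gives ``only if'' and the inclusion
$(\E_\ell)_{cf} \subseteq \E_{cf}$. By Proposition~\ref{prop:basic}(ii),
$(\E_\ell)_{cf}$ is reflective in $\E_c$, and hence in $\E_{cf}$. Finally,
``if'' follows from Proposition~\ref{prop:basic}(iii) applied to $\E_\ell$
and $\E_{\ell'}$.
\end{proof}

\section{Left properness}
\label{sec:proper}

A model category is \emph{left proper} if $\W$ is stable under pushout
along cofibrations, and \emph{right proper} if the dual condition holds.
The next result is the main step. It has no presentability hypothesis, so
we shall also be able to use its dual.

\begin{Prop}
\label{prop:pushout}
Let $\E$ be a left proper one-dimensional model category, and let $\A$ be
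reflective in $\E_{cf}$, and hence in $\E_c$. Suppose that the class $\cS$
of $\A$-equivalences in $\E_c$ is the left class of a factorisation system
$(\cS,\M)$ on $\E_c$. Then
\[
  \C_\ell = \C, \qquad \W_\ell = Q^{-1}(\cS), \qquad
  \F_\ell = \F \cap Q^{-1}(\M)
\]
define a localisation $\E_\ell$ of $\E$ with $(\E_\ell)_{cf} = \A$.
\end{Prop}

\begin{proof}
The class $\W_\ell$ satisfies two-out-of-three and is closed under
retracts. It contains $\cS$, and it contains $\W$ by
Proposition~\ref{prop:basic}(iii). By~\eqref{eq:adj} we have
$\F_\ell = (\TC \cup \cS)^\perp$. As $\cS \cap \M$ consists of the
isomorphisms, $\F_\ell \cap \W_\ell$ consists of the fibrations inverted
by $Q$; that is,
\begin{equation}
\label{eq:tf}
  \F_\ell \cap \W_\ell = \TF .
\end{equation}
So to obtain a localisation it remains to show that every map factorises
through $(\C \cap \W_\ell, \F_\ell)$, and that these two classes are
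orthogonal.

Given $f \colon X \to Y$, write $Qf = ms$ with $s \in \cS$ and $m \in \M$,
and form the diagram
\[
\xymatrix@C+1em{
  QX \ar[r]^-{s} \ar[d]_{\varepsilon_X} &
  M \ar[rr]^-{m} \ar[d]^{e} & &
  QY \ar[d]^{\varepsilon_Y} \\
  X \ar[r]_-{s'} & P \ar[r]_-{j} & N \ar[r]_-{p} & Y .
}
\]
Here the left square is a pushout, and $pj$ is the
$(\TC,\F)$-factorisation of the map $P \to Y$ induced by $f$ and
$\varepsilon_Y m$. Put $k = js'$ and $w = je$, so that $f = pk$. By
Proposition~\ref{prop:basic}(i), $s$ is a cofibration. Hence $e$ is a weak
equivalence by left properness, and so $w \in \W$.

The map $k$ is a pushout of $s$ followed by an acyclic cofibration. It is
therefore a cofibration, and left orthogonal to $\F_\ell$. It lies in
$\W_\ell$ by two-out-of-three, since $k\varepsilon_X = ws$.

To see that $p \in \F_\ell$, put $v = Qw$. Applying $Q$ to
$pw = \varepsilon_Y m$ gives $Qp \circ v = m$. Since $v$ is a weak
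equivalence in $\E_c$, it lies both in $\TC$ and in $\cS$. The former
gives $v \perp p$, and so $v \perp Qp$; the latter gives $v \perp m$. By
cancellation $v \perp v$, so $v$ is invertible. Thus $Qp \in \M$, and
$f = pk$ is the required factorisation.

Now suppose that $f \in \C \cap \W_\ell$. Then $p$ lies in $\C$ by
cancellation, and in $\TF$ by two-out-of-three and~\eqref{eq:tf}. So $p$
is invertible, and $f$, like $k$, is left orthogonal to $\F_\ell$.

Finally, a cofibrant $X$ is $\E_\ell$-fibrant just when it is fibrant in
$\E$ and $\E(-,X)$ inverts every $\A$-equivalence. This holds just when
$X \in \A$.
\end{proof}

\section{Localisation}
\label{sec:loc}

We now supply the factorisation system which
Proposition~\ref{prop:pushout} requires.

\begin{Prop}
\label{prop:chain}
Let $\A$ be reflective in $\D$, with both categories locally presentable.
Then the class $\cS$ of $\A$-equivalences is the left class of a
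cofibrantly generated factorisation system on $\D$.
\end{Prop}

\begin{proof}
Fix an uncountable $\kappa$ which is large enough for (P1) in $\D$ and for
(P3) applied to the inclusion of $\A$. The reflector $L \colon \D \to \A$
then preserves $\kappa$-presentable objects as well as colimits. Let $S$
be a set of representatives of the $\kappa$-presentable maps in $\cS$, and
let $(\cL,\M)$ be the factorisation system it generates. Since $\M$
contains $A \to 1$ for each $A \in \A$, we have $\cL \subseteq \cS$. The
$\M$-part of any $\cS$-map thus lies in $\cS$, by two-out-of-three. So to
prove that $\cL = \cS$, it suffices to show that each $p \colon X \to Y$
in $\cS \cap \M$ is invertible.

Write $p$ as a $\kappa$-directed colimit of $\kappa$-presentable maps
$p_\alpha \colon X_\alpha \to Y_\alpha$. For each $\alpha$ there are an
index $\beta \geqslant \alpha$ and a diagonal making both triangles
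commute in
\begin{equation}
\label{eq:step}
\vcenter{\hbox{\xymatrix@C+1em{
  LX_\alpha \ar[r] \ar[d]_{Lp_\alpha} & LX_\beta \ar[d]^{Lp_\beta} \\
  LY_\alpha \ar[r] \ar@{.>}[ur] & LY_\beta .
}}}
\end{equation}
Indeed, the composite of $LY_\alpha \to LY$ with $(Lp)^{-1}$ factors
through some $LX_\beta$. The two triangles then commute after composition
with the coprojections into $LX$ and $LY$ respectively. As $LX_\alpha$ and
$LY_\alpha$ are $\kappa$-presentable, they commute once $\beta$ is
increased.

Starting from any $\alpha_0$, repeat this step to obtain
$\alpha_0 \leqslant \alpha_1 \leqslant \cdots$, and put
$g = \colim_{n<\omega} p_{\alpha_n}$. The map $g$ is $\kappa$-presentable
because $\kappa$ is uncountable, and the diagonals in~\eqref{eq:step}
induce an inverse to $Lg = \colim_n Lp_{\alpha_n}$. Hence $g \perp p$. The
coprojection $p_{\alpha_0} \to p$ factors through $g$, and therefore has a
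diagonal filler.

By (P1), every square from a $\kappa$-presentable map to $p$ now has a
filler. Applying this to $0 \to G$ and $G + G \to G$ shows that $\D(G,p)$
is bijective for each $\kappa$-presentable $G$. So $p$ is invertible.
\end{proof}

\begin{Thm}
\label{thm:loc}
Let $\E$ be a one-dimensional model category which is combinatorial and
left proper. Sending $\E_\ell$ to $(\E_\ell)_{cf}$ is a bijection from
the combinatorial localisations of $\E$ to the full, replete, reflective,
locally presentable subcategories of $\E_{cf}$. It turns inclusions of
acyclic cofibrations into reverse inclusions of subcategories, and
conversely.
\end{Thm}

\begin{proof}
Proposition~\ref{prop:easy}, with Proposition~\ref{prop:presentable}
applied to $\E_\ell$, gives everything but surjectivity. Let $\A$ be
locally presentable and reflective in $\E_{cf}$. It is then reflective in
the locally presentable category $\E_c$, so Proposition~\ref{prop:chain}
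gives a factorisation system $(\cS,\M)$ on $\E_c$, generated by a set $S$.
Proposition~\ref{prop:pushout} gives a localisation $\E_\ell$ with
$(\E_\ell)_{cf} = \A$. If $J$ generates $(\TC,\F)$, then
$\F_\ell = (J \cup S)^\perp$ by~\eqref{eq:adj}. Since $(\C,\TF)$ is
unchanged, $\E_\ell$ is combinatorial.
\end{proof}

\begin{Rk}
In a complete and well-powered category, the $\A$-equivalences form the
left class of a factorisation system for \emph{every} reflective
subcategory $\A$; see~\cite[Section~3]{CHK}. So
Propositions~\ref{prop:easy} and~\ref{prop:pushout} also show that, if
$\E$ is left proper and one-dimensional with $\E_c$ well-powered, then
arbitrary localisations of $\E$ correspond to arbitrary reflective
subcategories of $\E_{cf}$. When $\W$ consists of the isomorphisms, this
is the correspondence found by Salch~\cite{Salch}.
\end{Rk}

\section{Colocalisation}
\label{sec:coloc}

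Propositions~\ref{prop:easy} and~\ref{prop:pushout} may be applied to
$\E^{\mathrm{op}}$. The counterpart of Proposition~\ref{prop:chain} needs
no chain, since generators can be written down.

\begin{Thm}
\label{thm:coloc}
Let $\E$ be a one-dimensional model category which is combinatorial and
right proper. Sending $\E_r$ to $(\E_r)_{cf}$ is a bijection from the
combinatorial colocalisations of $\E$ to the full, replete, coreflective,
locally presentable subcategories of $\E_{cf}$. It turns inclusions of
acyclic fibrations into reverse inclusions of subcategories, and
conversely.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:presentable} and the dual of
Proposition~\ref{prop:easy}, only surjectivity is in question. Let $\A$ be
locally presentable and coreflective in $\E_{cf}$, and hence in $\E_f$.
Let $\U$ be the class of maps in $\E_f$ inverted by the coreflector. By
(P1), there is a set of objects $G \in \A$ such that the functors
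$\A(G,-)$ jointly reflect isomorphisms. A map $u$ of $\E_f$ lies in $\U$
just when each $\E(G,u)$ is bijective; that is, just when $u$ is right
orthogonal to the maps $R0 \to G$ out of the initial object of $\E_f$. By
(P4), there is therefore a cofibrantly generated factorisation system
$(\N,\U)$ on the locally presentable category $\E_f$.

The dual of Proposition~\ref{prop:pushout} now gives a colocalisation
$\E_r$ with $(\E_r)_{cf} = \A$ and $\TF_r = \F \cap R^{-1}(\U)$. By
Lemma~\ref{lem:generated}, $\F$ and $\U$ are closed under
$\kappa$-directed colimits for large $\kappa$. As $R \colon \E \to \E_f$
preserves colimits, so is $\TF_r$. By the same lemma, $(\C_r,\TF_r)$ is
cofibrantly generated. Since $(\TC,\F)$ is unchanged, $\E_r$ is
combinatorial.
\end{proof}

\section{An example}
\label{sec:example}

The chain in Proposition~\ref{prop:chain} is the reason for taking
$\kappa$ uncountable. This requirement cannot be dropped, even when all
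the data are finitary.

\begin{Ex}
Let $\D$ be the category of abelian groups and $\A$ that of
$\mathbb F_2$-vector spaces, so that $LX = X/2X$. Both are locally
finitely presentable, and the inclusion preserves directed colimits. The
map $p \colon 0 \to \mathbb Z[1/2]$ is a non-invertible $\A$-equivalence.
An $\A$-equivalence between finitely generated groups has finitely
generated, $2$-divisible, and hence finite cokernel, so it is left
orthogonal to $p$. Thus the finitely presentable $\A$-equivalences do not
generate $\cS$. The proof of Proposition~\ref{prop:chain} finds the
missing map from the chain
$\mathbb Z \subset \frac12\mathbb Z \subset \frac14\mathbb Z \subset
\cdots$, each of whose inclusions is sent to zero by $L$.
\end{Ex}

\end{document}
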